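\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Half}{\mathbb{H}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1:} #2\par}
\DeclareMathOperator*{\osc}{osc}

\title[A Short Proof of Continuity for Nonlocal Kinetic Equations]{A Short Proof of H\"older Continuity for Nonlocal Hypoelliptic Kinetic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Stokols's theorem that bounded weak solutions of nonlocal kinetic Fokker--Planck equations with measurable symmetric kernels are H\"older continuous. One Gaussian smoothing inequality yields both a maximum principle and a small ball on which the solution avoids one of its extreme values. An explicit barrier carries this gain forward in time. No intermediate value lemma, covering theorem, averaging lemma or compactness argument is needed. The proof is quantitative, is the same for all $s\in(0,1)$, and allows source terms in $L^r$ in the optimal range $r>n+1+n/s$.
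\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $0<s<1$ and $\kappa>1$, write $z=(t,x,v)\in\R\times\R^n\times\R^n$, and let $\T:=\partial_t+v\cdot\nabla_x$. Our subject is the equation
\begin{equation}\label{eq:main}
\T f=\L f+a,\qquad \L f:=\text{p.v.}\int K(t,x,v,w)[f(w)-f(v)]\,dw,
\end{equation}
where the kernel is measurable and obeys
\begin{equation}\label{eq:kernel}
\begin{gathered}
K(t,x,v,w)=K(t,x,w,v),\qquad K(t,x,v,v+h)=K(t,x,v,v-h),\\
\kappa^{-1}\chi_{\{|v-w|\le6\}}|v-w|^{-n-2s}\le K(t,x,v,w)\le\kappa|v-w|^{-n-2s}.
\end{gathered}
\end{equation}
It describes particles which travel freely between random jumps in velocity. Although the diffusion acts only in $v$, Stokols \cite{St} proved that bounded weak solutions are H\"older continuous in all variables when $a\in L^r\cap L^2$ with $r$ large.

For second order diffusion the corresponding theory is due to Pascucci and Polidoro \cite{PP}, Wang and Zhang \cite{WZ}, and Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. Later proofs use a logarithmic transform \cite{GI} or trajectories \cite{GM}. In the nonlocal case, the proofs known to us have two stages. The first is De Giorgi's first lemma, which turns a bound on \emph{almost all} of a cylinder into a pointwise bound. It is obtained from an averaging lemma in \cite{St}, and from the fundamental solution of the fractional Kolmogorov equation by Imbert and Silvestre \cite{IS} and Loher \cite{Lo}. Niebel \cite{Ni} recently derived the underlying gain of integrability from the critical trajectories of \cite{DMNZ}.

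The second stage weakens ``almost all'' to ``half''. Stokols does this with an intermediate value lemma, proved by compactness and applied to a sequence of truncations. Loher \cite{Lo} makes that lemma quantitative through a Poincar\'e inequality along trajectories, an approach streamlined in \cite{ADGLMR}. Imbert and Silvestre use barriers if $s<1/2$ and an intermediate value lemma if $s\ge1/2$, followed by an ink-spots covering theorem for slanted cylinders. Under \eqref{eq:kernel} their barrier argument extends to all $s$, as noted in \cite{Lo}, and it is the closest kinetic precedent for ours.

The point of this paper is that the passage from ``almost all'' to ``half'' can be skipped. The inequality which proves the first lemma also shows that the hypothesis of that lemma holds automatically, for $f$ or for $-f$, in \emph{some} small cylinder in the past. One cylinder is enough, because a barrier connects it to the present.

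To state the result, put
\[
B(u,\zeta):=\frac12\iint K(t,x,v,w)[u(w)-u(v)][\zeta(w)-\zeta(v)]\,dw\,dv,\qquad N:=n+1+\frac ns.
\]
A weak solution of \eqref{eq:main} on an open set is required to satisfy
\begin{equation}\label{eq:weak}
-\int f\,\T\zeta\,dz+\iint B(f,\zeta)\,dx\,dt=\int a\zeta\,dz
\end{equation}
for all smooth $\zeta$ with compact support in that set.

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge1$, $s\in(0,1)$, $\kappa>1$ and $N<r_0<\infty$. There is an exponent $\alpha=\alpha(n,s,\kappa,r_0)\in(0,1)$ with the following property.

Let $\Omega\subseteq\R^n$ be open, $T>0$, $r_0\le r\le\infty$ and $a\in L^r((0,T)\times\Omega\times\R^n)$. Suppose that
\[
f\in L^\infty((0,T)\times\Omega\times\R^n)\cap L^2((0,T)\times\Omega;H^s(\R^n))
\]
is a weak solution of \eqref{eq:main}, with $K$ as in \eqref{eq:kernel}. Then $f$ has a representative which is locally $C^\alpha$ on $(0,T]\times\Omega\times\R^n$. For $0<\bar T<T$, compact $\bar\Omega\subset\Omega$ and $R>0$,
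\[
\norm{f}_{C^\alpha([\bar T,T]\times\bar\Omega\times B_R)}\le C\left(\norm{f}_{L^\infty((0,T)\times\Omega\times\R^n)}+\norm{a}_{L^r((0,T)\times\Omega\times\R^n)}\right),
\]
where $C=C(n,s,\kappa,r_0,\Omega,\bar\Omega,T,\bar T,R)$.
\end{theorem}

This contains \cite[Theorem 1.1]{St}: take $R=1$ and the value of $r_0$ given there, which is at least $5(N-1)>N$. The hypotheses $2s<n$ and $a\in L^2$ of that theorem are not needed. On the other hand, \cite{IS} and \cite{Lo}, which assume $a\in L^\infty$, cover more general kernels and also prove a weak Harnack inequality. We do not recover those results. The second symmetry in \eqref{eq:kernel} enters our proof only through \eqref{eq:Lphi}, but we rely on that bound throughout.

The range $r>N$ is the one in which Anceschi, Palatucci and Piccinini \cite{APP} prove local boundedness, and it cannot be enlarged. Indeed, take $K=|v-w|^{-n-2s}$ and shrink a smooth bump of height one to size $\rho$ by the scaling \eqref{eq:Z} below. Its H\"older norm blows up as $\rho\to0$, while its source has $L^r$ norm $C\rho^{2s(N/r-1)}$.

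Several ingredients are borrowed. Finding one good ball and then expanding it is the strategy of D\"uzg\"un, Marcellini and Vespri \cite{DMV} for elliptic equations, based on the clustering lemma of DiBenedetto, Gianazza and Vespri \cite{DGV}. Fractional elliptic versions appear in \cite{DIV,CDI}. Comparing a subsolution with its average against Kolmogorov's Gaussian \cite{Ko} goes back to \cite{PP}, and Lemma~\ref{lem:smooth} is a relative of the mollification estimates in \cite{DMNZ,Ni}. We localize by subtracting a smooth function, as in \cite{CCV,St}, and the differential inequality for level sets is classical \cite[Chapter 2]{LU}. The use of jumps to make a bump function a subsolution, and the treatment of tails, follow Silvestre \cite{Si} and \cite{IS}. Our contribution is the kinetic clustering argument, its derivation together with the maximum principle from a single elementary inequality, and the explicit form of the barrier.

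Section~\ref{sec:prelim} proves the energy and smoothing inequalities, and Section~\ref{sec:DG} deduces the first De Giorgi lemma. Section~\ref{sec:cluster} finds the good ball and constructs the barrier. Section~\ref{sec:Holder} iterates over scales. A routine chain rule is verified in the appendix.

Until the last step of the proof we take $r=r_0$. Constants depending only on $n,s,\kappa,r_0$ are called universal, and $C$ denotes such a constant unless stated otherwise. Inequalities, suprema and oscillations of measurable functions are understood up to null sets. Euclidean balls are written $B_\rho$ in $\R^n$ and $D_\rho(z)$ in $\R^{1+2n}$, and $\Lambda:=(-\Delta_v)^{1/2}$.

\section{Preliminary Lemmas}\label{sec:prelim}

For a function of $v$ let $[u]^2:=\iint|u(v)-u(w)|^2|v-w|^{-n-2s}\,dw\,dv$. On $H^s$ this is a constant multiple of $\norm{\Lambda^su}_2^2$. The bounds in \eqref{eq:kernel} and the integrability of $|h|^{-n-2s}$ over $|h|>6$ give
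\begin{equation}\label{eq:form}
|B(u,\zeta)|\le\kappa[u][\zeta],\qquad [u]^2\le C\left(B(u,u)+\norm{u}_{L^2(\R^n)}^2\right).
\end{equation}
If $\phi(v)$ is smooth and constant outside a ball, the second symmetry gives
\begin{equation}\label{eq:Lphi}
|\L\phi(v)|=\frac12\left|\int K(t,x,v,v+h)[\phi(v+h)+\phi(v-h)-2\phi(v)]\,dh\right|\le C\norm{\phi}_{C^2},
\end{equation}
and the first gives $\int\zeta\,\L\phi\,dv=-B(\phi,\zeta)$ for test functions $\zeta$.

Define cylinders and slabs by
\[
Q_\rho:=(-\rho^{2s},0)\times B_{\rho^{1+2s}}\times B_\rho,\qquad S_\rho:=(-\rho^{2s},0)\times B_{\rho^{1+2s}}\times\R^n,
\]
and set $Q:=Q_1$, $S:=S_1$. By a \emph{solution in $Q_\rho$} we mean a function $f\in L^\infty(S_\rho)$ with $\iint[f]^2\,dx\,dt<\infty$ which satisfies \eqref{eq:weak} for $\zeta\in C_c^\infty(Q_\rho)$, for some kernel obeying \eqref{eq:kernel} and some $a\in L^r(Q_\rho)$. We may add a constant to a solution or multiply it by one.

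The equation is also invariant under the maps
\begin{equation}\label{eq:Z}
Z_{z_0,\rho}(z):=(t_0+\rho^{2s}t,\ x_0+\rho^{1+2s}x+\rho^{2s}tv_0,\ v_0+\rho v).
\end{equation}
Precisely, if $f$ solves \eqref{eq:main} and $\rho\le1$, then $f\circ Z_{z_0,\rho}$ solves it with kernel $\rho^{n+2s}K(Z_{z_0,\rho}(z),v_0+\rho w)$, which again obeys \eqref{eq:kernel}, and with source $\tilde a=\rho^{2s}a\circ Z_{z_0,\rho}$. The Jacobian of $Z_{z_0,\rho}$ is $\rho^{2sN}$. Hence, writing $Q_\rho(z_0):=Z_{z_0,\rho}(Q)$,
\begin{equation}\label{eq:scale}
\norm{\tilde a}_{L^r(Q)}=\rho^\omega\norm{a}_{L^r(Q_\rho(z_0))},\qquad\omega:=2s(1-N/r)>0.
\end{equation}

Let $f$ be a solution in $Q$ and $-1\le t_0<0$. A \emph{cutoff for $f$ from time $t_0$} is a smooth function $\phi$ on $[t_0,0]\times\overline{B_1}\times\R^n$, equal to a constant for $|v|\ge1$, such that $\{z\in S:t>t_0,\ f>\phi\}$ lies in a compact subset of $(t_0,0]\times B_1\times B_1$. When $t_0$ is not mentioned it is $-1$. To a cutoff we associate
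\begin{equation}\label{eq:gF}
g:=(f-\phi)_+,\qquad F:=(a-\T\phi+\L\phi)_+\,\chi_{\{f>\phi\}}.
\end{equation}
We extend both by zero from $S\cap\{t>t_0\}$ to the half space $\Half:=(-\infty,0)\times\R^{2n}$, so that they vanish outside $Q$. Norms of functions of $z$ are taken over $\Half$ unless a domain is shown.

\begin{lemma}[Energy Inequality]\label{lem:energy}
Let $g$ and $F$ be as in \eqref{eq:gF}. For $0\le\zeta\in C_c^\infty(\Half)$,
\begin{equation}\label{eq:sub}
-\int g\,\T\zeta\,dz+\iint B(g,\zeta)\,dx\,dt\le\int F\zeta\,dz.
\end{equation}
Moreover,
\begin{equation}\label{eq:energy}
\sup_{t<0}\norm{g(t)}_{L^2(\R^{2n})}^2+\norm{\Lambda^sg}_2^2\le C\norm{F}_2\norm{g}_2.
\end{equation}
\end{lemma}

\begin{proof}
Put $u=f-\phi$. Let $\Phi\in C^1(\R)$ be convex and zero on $(-\infty,0]$, with $\Phi'$ Lipschitz. The chain rule (Lemma~\ref{lem:chain}) gives
\begin{equation}\label{eq:renorm}
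-\int\Phi(u)\,\T\zeta\,dz+\iint B(u,\Phi'(u)\zeta)\,dx\,dt\le\int F\,\Phi'(u)\zeta\,dz.
\end{equation}
By convexity, $[u(v)-u(w)]\Phi'(u(v))\ge\Phi(u(v))-\Phi(u(w))$. Multiplying by $\zeta(v)$ and adding the same inequality with $v$ and $w$ exchanged shows that $B(u,\Phi'(u)\zeta)\ge B(\Phi(u),\zeta)$. Take $\Phi'(u)=\min(ju_+,1)$ and let $j\to\infty$. Dominated convergence gives \eqref{eq:sub}.

Next take $\Phi(u)=u_+^2/2$, and let $\zeta$ depend only on $t$ when $x,v\in B_1$. Since $B(u,u_+)\ge B(u_+,u_+)$, \eqref{eq:renorm} yields
\[
\frac12\frac{d}{dt}\iint g^2\,dv\,dx+\int B(g,g)\,dx\le\iint Fg\,dv\,dx
\]
in distributions on $(-\infty,0)$. As $g=0$ for $t<-1$, integration in time and \eqref{eq:form} give \eqref{eq:energy}.
\end{proof}

The next lemma says that $g$ lies below a regular function, up to an error which is small in $L^2$. Although our equation has order $2s$, we smooth with the \emph{second order} Kolmogorov equation, whose kernel is an explicit Gaussian. Choosing its diffusivity $\nu$ according to the scale makes up for the difference in order.

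\begin{lemma}[Smoothing Inequality]\label{lem:smooth}
For each $\tau\in(0,1]$ there is a linear, order preserving operator $A_\tau$ on bounded functions on $\Half$, with $A_\tau1=1$, such that any $g$ and $F$ as in \eqref{eq:gF} satisfy
\begin{align}
\norm{(g-A_\tau g)_+}_2&\le C\left(\tau\norm{F}_2\norm{g}_2\right)^{1/2}+C\tau\norm{F}_2,\label{eq:error}\\
\norm{A_\tau g}_\infty&\le C\tau^{-N/2}\left(\tau\norm{F}_2\norm{g}_2\right)^{1/2}.\label{eq:sup}
\end{align}
Moreover, $A_\tau g$ is Lipschitz on $Q$ with constant $L_\tau\norm{g}_\infty$, where $L_\tau$ depends only on $n,s,\tau$.
\end{lemma}

\begin{proof}
Set $\nu=\tau^{1/s-1}$. For $\sigma>0$ let $G_\sigma(x,v)$ be the centered Gaussian probability density with Fourier transform $e^{-\nu P}$, where
\[
P(\sigma,\xi,\eta):=\int_0^\sigma|\eta-y\xi|^2\,dy=\frac\sigma4|\eta|^2+\frac\sigma3\Big|\sigma\xi-\frac32\eta\Big|^2.
\]
With $*$ denoting convolution in $(x,v)$, define
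\begin{align*}
A_\tau g(z)&:=\frac1\tau\int_\tau^{2\tau}(G_\sigma*g)(t-\sigma,x-\sigma v,v)\,d\sigma\\
&=\frac1\tau\int_{t-2\tau}^{t-\tau}\iint G_{t-t'}\big(x-(t-t')v-x',v-v'\big)\,g(z')\,dv'\,dx'\,dt'.
\end{align*}
The kernel in the second line and its derivatives are bounded for $z,z'\in Q$ with $\tau\le t-t'\le2\tau$, which gives the Lipschitz bound. By Plancherel's theorem, $\norm{G_\sigma}_{L^2(\R^{2n})}=C(\nu\sigma^2)^{-n/2}\le C\tau^{(1-N)/2}$ for $\sigma\ge\tau$. So \eqref{eq:sup} follows from the Cauchy--Schwarz inequality and \eqref{eq:energy}.

We prove \eqref{eq:error} by duality. Given $0\le\zeta\in C_c^\infty(\Half)$, put $\zeta_0=\zeta$ and $\zeta_\sigma:=G_\sigma*[\zeta(t+\sigma,x+\sigma v,v)]$, so that
\[
\int(A_\tau g)\,\zeta\,dz=\frac1\tau\int_\tau^{2\tau}\!\!\int g\,\zeta_\sigma\,dz\,d\sigma.
\]
The Fourier transform of $\zeta_\sigma$ in $(x,v)$ is $e^{-\nu P}\hat\zeta(t+\sigma,\xi,\eta-\sigma\xi)$, and $\T$ becomes $\partial_t-\xi\cdot\nabla_\eta$. Since $(\partial_\sigma+\xi\cdot\nabla_\eta)P=|\eta|^2$ and $P\ge\sigma|\eta|^2/4$, we read off
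\[
\partial_\sigma\zeta_\sigma=\T\zeta_\sigma-\nu\Lambda^2\zeta_\sigma,\qquad\norm{\Lambda^p\zeta_\sigma}_2\le C(\nu\sigma)^{-p/2}\norm{\zeta}_2\quad(0\le p\le2).
\]
Each $\zeta_\sigma$ is a nonnegative Schwartz function supported in a compact interval of negative times, so by approximation it may be used in \eqref{eq:sub}. Together with \eqref{eq:form}, this gives
\begin{align*}
-\frac{d}{d\sigma}\int g\,\zeta_\sigma\,dz
&\le-\iint B(g,\zeta_\sigma)\,dx\,dt+\nu\int\Lambda^sg\,\Lambda^{2-s}\zeta_\sigma\,dz+\int F\zeta_\sigma\,dz\\
&\le C\Big(\big[(\nu\sigma)^{-s/2}+\nu(\nu\sigma)^{s/2-1}\big]\norm{\Lambda^sg}_2+\norm{F}_2\Big)\norm{\zeta}_2.
\end{align*}
Because $(\nu\tau)^s=\tau$, the square bracket has integral $C\tau^{1/2}$ over $0<\sigma<2\tau$. Integrate from $0$ to $\sigma$ and average over $\sigma\in[\tau,2\tau]$:
\[
\int(g-A_\tau g)\,\zeta\,dz\le C\left(\tau^{1/2}\norm{\Lambda^sg}_2+\tau\norm{F}_2\right)\norm{\zeta}_2.
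\]
Taking the supremum over $\zeta\ge0$ with $\norm{\zeta}_2\le1$ and using \eqref{eq:energy} proves \eqref{eq:error}.
\end{proof}

\section{First De Giorgi Lemma}\label{sec:DG}

We prove the first lemma in the form of a maximum principle, so that it also serves as the comparison principle for our barrier.

\begin{proposition}[Maximum Principle]\label{prop:max}
If $g$ and $F$ are as in \eqref{eq:gF}, then $\norm{g}_\infty\le C\norm{F}_r$.
\end{proposition}

\begin{proof}
We may assume that $E:=\{g>0\}\subseteq Q$ has positive measure. Lemma~\ref{lem:smooth} with $\tau^N=|E|/|Q|$ gives
\[
\norm{g}_2\le|E|^{1/2}\norm{A_\tau g}_\infty+\norm{(g-A_\tau g)_+}_2\le C\left(\tau\norm{F}_2\norm{g}_2\right)^{1/2}+C\tau\norm{F}_2,
\]
and therefore $\norm{g}_2\le C|E|^{1/N}\norm{F}_2$. Both functions vanish outside $E$, so by H\"older's inequality
\begin{equation}\label{eq:level}
\int g\,dz\le C\norm{F}_r|E|^{1+\gamma},\qquad\gamma:=\frac1N-\frac1r>0.
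\end{equation}

For $k\ge0$ let $m(k):=\int(g-k)_+\,dz$. This function is Lipschitz, with $-m'(k)=|\{g>k\}|$ almost everywhere. Since $\phi+k$ is also a cutoff, \eqref{eq:level} gives $m\le C\norm{F}_r(-m')^{1+\gamma}$. Thus, as long as $m>0$, the function $m^{\gamma/(1+\gamma)}$ decreases at rate at least $C^{-1}\norm{F}_r^{-1/(1+\gamma)}$. By \eqref{eq:level} its initial value is at most $C\norm{F}_r^{\gamma/(1+\gamma)}$. Hence $m(k)=0$ for some $k\le C\norm{F}_r$.
\end{proof}

For the rest of the paper, fix
\[
z_c:=(-\tfrac12,0,0),\qquad D:=D_{1/10}(z_c),
\]
and a smooth function $\psi:\R^{1+2n}\to[0,1]$ which is $0$ on $D$ and $1$ outside a compact subset of $Q$.

\begin{corollary}[De Giorgi's First Lemma]\label{cor:DG}
There is a universal $\delta_0>0$ with the following property. If $f$ is a solution in $Q$ with $f\le1$ on $S$, and
\[
\norm{a}_{L^r(Q)}\le\delta_0,\qquad|\{f>3/4\}\cap Q|\le\delta_0,
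\]
then $f\le7/8$ on $D$.
\end{corollary}

\begin{proof}
For the cutoff $\phi=(3+\psi)/4\ge3/4$, the bound \eqref{eq:Lphi} gives $\norm{F}_r\le\delta_0+C\delta_0^{1/r}$. By Proposition~\ref{prop:max}, $f\le\phi+1/8$ if $\delta_0$ is small.
\end{proof}

\section{Clustering and Propagation}\label{sec:cluster}

The two propositions of this section take the place of De Giorgi's second lemma. The first finds a ball of universal size on which a solution stays away from $1$ or from $-1$. It makes no assumption on the measure of any level set.

\begin{proposition}[Clustering]\label{prop:cluster}
There is a universal $\eps\in(0,1/40]$ with the following property. If $f$ is a solution in $Q$ with $|f|\le1$ on $S$ and $\norm{a}_{L^r(Q)}\le1$, then for some $z_*\in D$ one of the functions $f$, $-f$ is at most $7/8$ on $D_{2\eps}(z_*)$.
\end{proposition}

\begin{proof}
The function $\psi$ is a cutoff for both $f$ and $-f$. The truncations $g^\pm:=(\pm f-\psi)_+$ satisfy $g^++g^-\le1$, so
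\begin{equation}\label{eq:sum}
A_\tau g^++A_\tau g^-\le1\quad\text{everywhere}.
\end{equation}
Their sources in \eqref{eq:gF} are universally bounded in $L^2$. By \eqref{eq:error} and Chebyshev's inequality, the set
\[
E:=\{g^+>A_\tau g^++1/8\}\cup\{g^->A_\tau g^-+1/8\}
\]
has measure at most $C\tau$. Let $D':=D_{1/20}(z_c)$, and fix a universal $\tau$ so small that $|Q||E|\le\delta_0|D'|$. Then fix a universal $\rho\le1$ so small that $\rho^\omega\le\delta_0$ and that, for every $z_0\in D'$, the cylinder $Q_\rho(z_0)$ lies within distance $\min(1/20,1/(8L_\tau))$ of $z_0$. In particular $Q_\rho(z_0)\subseteq D$.

For fixed $z$ the map $z_0\mapsto Z_{z_0,\rho}(z)$ preserves measure. By Fubini's theorem,
\[
\int_{D'}\big|\{z\in Q:Z_{z_0,\rho}(z)\in E\}\big|\,dz_0\le|Q||E|\le\delta_0|D'|.
\]
Choose $z_0\in D'$ at which the integrand is at most $\delta_0$. By \eqref{eq:sum}, after replacing $f$ by $-f$ if necessary, $A_\tau g^+(z_0)\le1/2$. The Lipschitz bound then gives $A_\tau g^+\le5/8$ on $Q_\rho(z_0)$. Since $\psi=0$ there,
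\[
f\le g^+\le3/4\quad\text{on }Q_\rho(z_0)\setminus E.
\]

In view of \eqref{eq:scale}, Corollary~\ref{cor:DG} applies to $f\circ Z_{z_0,\rho}$. Thus $f\le7/8$ on $Z_{z_0,\rho}(D)\subseteq D$. The inverse of $Z_{z_0,\rho}$ has Lipschitz constant at most $2\rho^{-1-2s}$, so we can take $z_*=Z_{z_0,\rho}(z_c)$ and $\eps=\rho^{1+2s}/40$.
\end{proof}

We do not know where in $D$ this ball lies, so we steer a barrier from it to the origin.

\begin{proposition}[Propagation]\label{prop:barrier}
There are universal $\theta,\lambda\in(0,1)$ with the following property. If $f$ is a solution in $Q$ with $f\le1$ on $S$, and $f\le7/8$ on $D_{2\eps}(z_*)$ for some $z_*\in D$, then
\[
f\le1-3\theta+C\norm{a}_{L^r(Q)}\quad\text{on }Q_\lambda.
\]
\end{proposition}

\begin{proof}
Write $z_*=(t_*,x_*,v_*)$, so that $-3/5<t_*<-2/5$ and $|x_*|,|v_*|<1/10$.

\step{1}{The barrier is a cutoff}

The cubic curve
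\[
X(t):=(3y^2-2y^3)x_*+t_*(y^3-y^2)v_*,\qquad y=t/t_*,
\]
has $(X,X')=(x_*,v_*)$ at $t=t_*$ and $(X,X')=(0,0)$ at $t=0$. On $[t_*,0]$ it satisfies $|X|,|X'|\le1/2$ and $|X''|\le C$. Fix $q_0\in C_c^\infty(B_{\eps/4})$ with $0\le q_0\le1=q_0(0)$. For $t_*\le t\le0$ and a constant $M>0$ to be chosen, put
\[
q:=q_0(v-X'(t)),\qquad\beta:=\frac{\eps^2}2(1-t)-|x-X(t)|^2,\qquad b:=e^{-M(t+1)}\beta q^2.
\]
Then $b\le\eps^2\le1/8$, and on $\{b>0\}$ we have
\begin{equation}\label{eq:tube}
\beta>0,\qquad|x-X(t)|<\eps,\qquad|v-X'(t)|<\eps/4.
\end{equation}
Since $f\le1$, the set $\{f>1-b\}$ lies in the tube \eqref{eq:tube}. For $t$ near $t_*$ this tube is inside $D_{2\eps}(z_*)$, where $f\le7/8\le1-b$. Hence $\phi:=1-b$ is a cutoff for $f$ from time $t_*$.

\step{2}{The barrier is a subsolution where it is positive}

At points satisfying \eqref{eq:tube},
\[
\T\beta=-\eps^2/2-2(x-X)\cdot(v-X')\le0.
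\]
At the same points, keeping only $|w-X'(t)|<1$ in the integral below and using the lower bound on $K$,
\[
\L(q^2)-2q\,\L q=\int K\,[q(w)-q(v)]^2\,dw\ge\frac{1}{2^{n+2s}\kappa}\min_{c\in\R}\int_{B_1}(q_0-c)^2\,dw=:c_1.
\]
Here $c_1>0$ because $q_0$ is not constant. By \eqref{eq:Lphi}, $|\T q-\L q|\le C_1$ for a universal $C_1$. With $M:=C_1^2/c_1$, we conclude that on $\{b>0\}$
\[
\T b-\L b\le e^{-M(t+1)}\beta\left(-Mq^2+2C_1q-c_1\right)\le0.
\]

It follows that $F\le|a|$ for the cutoff $\phi$. Proposition~\ref{prop:max} gives $f\le1-b+C\norm{a}_{L^r(Q)}$ on $Q\cap\{t>t_*\}$. Define $\theta$ by $4\theta=b(0,0,0)=e^{-M}\eps^2/2$. The gradient of $b$ is universally bounded on $Q\cap\{t>t_*\}$, so $b\ge3\theta$ on $Q_\lambda$ for a universal $\lambda$ with $\lambda^{2s}\le2/5$.
\end{proof}

\section{H\"older Continuity}\label{sec:Holder}

The two propositions combine to reduce the oscillation.

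\begin{lemma}[Oscillation Lemma]\label{lem:osc}
There is a universal $\delta_1>0$ with the following property. If $f$ is a solution in $Q$ with $|f|\le1$ on $S$ and $\norm{a}_{L^r(Q)}\le\delta_1$, then one of the functions $f$, $-f$ is at most $1-2\theta$ on $Q_\lambda$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cluster} and then Proposition~\ref{prop:barrier}, with $\delta_1=\min(1,\theta/C)$.
\end{proof}

It remains to iterate this lemma. At each scale we truncate the solution at large velocities and move the part removed into the source.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu:=\lambda/2$. Choose a universal $\alpha_0\in(0,\min(s,\omega))$ so small that $\mu^{\alpha_0}\ge1-\theta$ and
\begin{equation}\label{eq:tail}
2\kappa|Q|^{1/r}\int_{|w|\ge2}\frac{(|w|/\mu)^{\alpha_0}-1}{(|w|/2)^{n+2s}}\,dw\le\frac{\delta_1}2.
\end{equation}
This is possible by dominated convergence.

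\step{1}{Decay of oscillation at the origin}

Suppose that $f$ is a solution in $Q_2$ with $|f|\le1$ on $S_2$ and $\norm{a}_{L^r(Q_2)}\le\delta_1/2$. We construct closed intervals $[-1,1]=J_0\supseteq J_1\supseteq\cdots$ such that
\[
|J_k|=2\mu^{k\alpha_0},\qquad f\in J_k\quad\text{on }Q_{2\mu^k}.
\]
Given $J_0,\dots,J_k$, let $m_k$ be the midpoint of $J_k$ and set
\[
f_k:=\mu^{-k\alpha_0}\left(f\circ Z_{0,\mu^k}-m_k\right),\qquad\bar f_k:=\max(-1,\min(f_k,1)).
\]
These functions agree on $Q_2$. By \eqref{eq:scale} and $\alpha_0<\omega$, the source $a_k$ of $f_k$ has $\norm{a_k}_{L^r(Q)}\le\delta_1/2$.

Consider $(t,x,w)\in S$ with $2\mu^{1-j}\le|w|<2\mu^{-j}$, where $j\ge1$. The value of $f\circ Z_{0,\mu^k}$ at this point lies in $J_{\max(k-j,0)}$, an interval which contains $J_k$ and has length at most $\mu^{-j\alpha_0}|J_k|$. Therefore
\[
|f_k-\bar f_k|(t,x,w)\le2\left(\mu^{-j\alpha_0}-1\right)\le2\left((|w|/\mu)^{\alpha_0}-1\right).
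\]
Truncation does not increase $[\,\cdot\,]$, so $\bar f_k$ is a solution in $Q$ with source
\[
a_k+\int_{|w|\ge2}K_k(t,x,v,w)\,(f_k-\bar f_k)(t,x,w)\,dw,
\]
where $K_k$ is the rescaled kernel. Here $|v-w|\ge|w|/2$, so by \eqref{eq:tail} this source has $L^r(Q)$ norm at most $\delta_1$. Apply Lemma~\ref{lem:osc} to $\bar f_k$. It shows that on $Q_{2\mu^{k+1}}$ the values of $f$ lie in a subinterval of $J_k$ of length $(1-\theta)|J_k|\le\mu^{\alpha_0}|J_k|$. Enlarging this subinterval within $J_k$ gives $J_{k+1}$.

\step{2}{The estimate in the Euclidean metric}

Now let $f$, $a$ and $r\ge r_0$ be as in the theorem, and allow $C$ the dependence stated there. By linearity we may assume $\norm{f}_{L^\infty}+\norm{a}_{L^r}\le1$. Choose $\rho_0\le1$ and a neighborhood $U$ of $[\bar T,T]\times\bar\Omega\times\overline{B_R}$, relative to $\{t\le T\}$, such that $Q_{2\rho_0}(z_0)\subseteq(0,T)\times\Omega\times\R^n$ and $|v_0|\le R+1$ for all $z_0\in U$. By H\"older's inequality, the $L^{r_0}$ norm of $a$ on these cylinders is bounded independently of $r$. Step 1, applied to a fixed small multiple of $f\circ Z_{z_0,\rho_0}$, gives
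\[
\osc_{Q_\rho(z_0)}f\le C\rho^{\alpha_0}\qquad(z_0\in U,\ 0<\rho\le\rho_0).
\]

Let $z=(t,x,v)$ lie in a slightly smaller neighborhood and let $d>0$ be small. The part of $D_d(z)$ before time $T$ is contained in $Q_\rho(z_0)$, where
\[
z_0=(\min(t+d,T),x,v),\qquad\rho^{1+2s}=(2R+3)d.
\]
So the oscillation of $f$ on this set is at most $Cd^\alpha$, with $\alpha:=\alpha_0/(1+2s)$. The averages of $f$ over these sets therefore converge as $d\to0$. Their limit is a representative of $f$, and it satisfies $|f(z)-f(z')|\le C|z-z'|^\alpha$ for nearby points. For distant points the same bound follows from $|f|\le1$.
\end{proof}

\appendix
\section{A Technical Lemma}

The following chain rule is standard; see for instance \cite{AN}. We include the proof, which rests on the fact that mollification in $(t,x)$ commutes with $\T$.

\begin{lemma}[Chain Rule]\label{lem:chain}
Let $f$ be a solution in $Q$, let $\phi$ be a cutoff for $f$ from time $t_0$, and put $u=f-\phi$. Let $\Phi\in C^1(\R)$ vanish on $(-\infty,0]$ and have Lipschitz derivative. Then for $\zeta\in C_c^\infty(\Half)$,
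\[
-\int\Phi(u)\,\T\zeta\,dz+\iint B(u,\Phi'(u)\zeta)\,dx\,dt=\int(a-\T\phi+\L\phi)\,\Phi'(u)\zeta\,dz,
\]
where $(t,x)$ ranges over $(t_0,0)\times B_1$.
\end{lemma}

\begin{proof}
Let $V:=Q\cap\{t>t_0\}$. No term changes if we multiply $\zeta$ by a smooth function equal to $1$ near the compact set in the definition of a cutoff. So we may assume $\zeta\in C_c^\infty(V)$. In $V$ we have $\T u=W$ in distributions, where
\[
\langle W,h\rangle:=-\int_{t_0}^0\!\int_{B_1}B(u,h)\,dx\,dt+\int_V(a-\T\phi+\L\phi)\,h\,dz.
\]
By \eqref{eq:form}, \eqref{eq:Lphi} and $r>2$, we have $W\in L^2_{t,x}H^{-s}_v$.

Let $u_j$ and $W_j$ be the mollifications of $u$ and $W$ in $(t,x)$ at scale $1/j$. For large $j$, near the support of $\zeta$, the function $u_j$ has bounded derivatives in $(t,x)$ and $\T u_j=W_j$. Since $u$ is bounded, $[\Phi'(u_j)\zeta]\le C'(1+[u_j])$ with $C'$ independent of $j$. Hence the functions $\Phi'(u_j)\zeta$ are bounded in $L^2_{t,x}H^s_v$, and by density they may be used as test functions. The classical chain rule in $(t,x)$ gives
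\[
-\int\Phi(u_j)\,\T\zeta\,dz=\int(\T u_j)\,\Phi'(u_j)\zeta\,dz=\langle W_j,\Phi'(u_j)\zeta\rangle.
\]
As $j\to\infty$, $u_j\to u$ boundedly and in $L^2$ on the support of $\zeta$. Thus $\Phi'(u_j)\zeta\to\Phi'(u)\zeta$ in $L^2$, and therefore weakly in $L^2_{t,x}H^s_v$. Since $W_j\to W$ strongly in $L^2_{t,x}H^{-s}_v$, we can pass to the limit on both sides.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGLMR} F. Anceschi, H. Dietert, J. Guerand, A. Loher, C. Mouhot and A. Rebucci, \emph{Poincar\'e inequality and quantitative De Giorgi method for hypoelliptic operators}, arXiv:2401.12194.

\bibitem{APP} F. Anceschi, G. Palatucci and M. Piccinini, \emph{De Giorgi--Nash--Moser theory for kinetic equations with nonlocal diffusions}, arXiv:2401.14182.

\bibitem{AN} P. Auscher and L. Niebel, \emph{Existence and upper bounds of fundamental solutions to kinetic equations with rough non-local diffusion}, arXiv:2610.06214.

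\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem{CDI} F. Cassanello, F. G. D\"uzg\"un and A. Iannizzotto, \emph{H\"older regularity for the fractional $p$-Laplacian, revisited}, arXiv:2409.19057.

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Local clustering of the non-zero set of functions in $W^{1,1}(E)$}, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. 17 (2006), 223--225.

\bibitem{DMNZ} H. Dietert, C. Mouhot, L. Niebel and R. Zacher, \emph{Critical trajectories in kinetic geometry}, arXiv:2508.14868.

\bibitem{DIV} F. G. D\"uzg\"un, A. Iannizzotto and V. Vespri, \emph{A clustering theorem in fractional Sobolev spaces}, Ann. Fenn. Math. 50 (2025), 243--252.

\bibitem{DMV} F. G. D\"uzg\"un, P. Marcellini and V. Vespri, \emph{An alternative approach to the H\"older continuity of solutions to some elliptic equations}, Nonlinear Anal. 94 (2014), 133--141.

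\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 253--295.

\bibitem{GI} J. Guerand and C. Imbert, \emph{Log-transform and the weak Harnack inequality for kinetic Fokker--Planck equations}, arXiv:2102.04105.

\bibitem{GM} J. Guerand and C. Mouhot, \emph{Quantitative De Giorgi methods in kinetic theory}, arXiv:2103.09646.

\bibitem{IS} C. Imbert and L. Silvestre, \emph{The weak Harnack inequality for the Boltzmann equation without cut-off}, J. Eur. Math. Soc. 22 (2020), 507--592; arXiv:1608.07571.

\bibitem{Ko} A. Kolmogoroff, \emph{Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung)}, Ann. of Math. (2) 35 (1934), 116--117.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

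\bibitem{Lo} A. Loher, \emph{Quantitative De Giorgi methods in kinetic theory for non-local operators}, J. Funct. Anal. 286 (2024); arXiv:2203.16137.

\bibitem{Ni} L. Niebel, \emph{On the kinetic $p$-Laplace equation with nonlocal diffusion}, arXiv:2605.21080.

\bibitem{PP} A. Pascucci and S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004), 395--417.

\bibitem{Si} L. Silvestre, \emph{H\"older estimates for solutions of integro-differential equations like the fractional Laplace}, Indiana Univ. Math. J. 55 (2006), 1155--1174.

\bibitem{St} L. F. Stokols, \emph{H\"older continuity for a family of nonlocal hypoelliptic kinetic equations}, SIAM J. Math. Anal. 51 (2019), 4815--4847; arXiv:1812.09006.

\bibitem{WZ} W. Wang and L. Zhang, \emph{The $C^\alpha$ regularity of a class of non-homogeneous ultraparabolic equations}, Sci. China Ser. A 52 (2009), 1589--1606.

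\end{thebibliography}

\end{document}
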